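\documentclass[a4paper,american,cleveref,autoref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{amsmath,amssymb,mathtools,booktabs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ball}{Ball}

\title{Approximating Potential-Based Network Design with Many Entries and Exits}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Approximation algorithms}
\keywords{network design, potential-based flows, bookings, Braess's paradox}

\begin{document}
\maketitle

\begin{abstract}
Gas, hydrogen and power networks have many entries and exits, and they must carry every balanced load within booked limits while the node potentials stay in a given range. Designing such a network is a non-convex problem in which additional capacity can do harm. To our knowledge, approximation guarantees were known only for one source and one sink. We prove that the worst potential range over all loads is determined, up to a tight logarithmic factor, by a convex condition on effective conductances between sets of entries and sets of exits. For polynomially bounded bookings, this yields a polylogarithmic approximation algorithm on arbitrary graphs with arbitrary fixed and variable costs and no conductance bounds. With conductance bounds and variable costs, we keep the budget and exceed the range by a polylogarithmic factor. We also approximate the worst range of a given network within a polylogarithmic factor. For variable costs and either a single source or linear flows, we prove essentially matching hardness results. In contrast, for one fixed load with many sources and sinks and variable costs, the best possible ratio is $n^{1/r-o(1)}$ unless $\mathsf{P}=\mathsf{NP}$, where $r$ is the degree of the flow law.
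\end{abstract}

\section{Introduction}

The flow in an energy network is not chosen by its operator but driven by differences in voltage or pressure. The standard model is a weakly connected digraph $G=(V,A)$ with $n$ nodes, $m$ arcs, and conductances $y\in\R^A_{\ge0}$. A potential vector $\pi\in\R^V$ \emph{induces} the flow
\begin{equation}\label{eq:law}
f_a=y_a\sign(\Delta\pi_a)\,\abs{\Delta\pi_a}^{1/r},\qquad\text{where }\Delta\pi_a\coloneqq\pi_v-\pi_w\text{ for }a=(v,w).
\end{equation}
The degree $r\ge1$ is a fixed constant: $r=1$ for electricity, $r\approx1.85$ for water, and $r=2$ for gas and hydrogen.

Klimm, Pfetsch, Skutella, and Strubberg~\cite{KPSS26} study how well the cheapest such network can be approximated. In their model, a conductance $y_a>0$ costs $\gamma_a+c_ay_a$ and may not exceed $\bar y_a\in(0,\infty]$, all potentials must lie in $[0,B]$, and one source sends flow to one sink. With two terminals, the potential bound is a bound on an effective resistance, which is convex and monotone in $y$. Both properties fail for more terminals.

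Real networks have many terminals, and their load is not known when they are built. The European gas market describes this by \emph{bookings}~\cite{LPS20}. A booking consists of disjoint nonempty sets $V^+$ of \emph{entries} and $V^-$ of \emph{exits}, together called \emph{terminals}, and a limit $u_v>0$ for each terminal. We put $u_v=0$ elsewhere. A \emph{nomination} is a vector $b\in\R^V$ with $\sum_vb_v=0$ and $\abs{b_v}\le u_v$ that is nonnegative on $V^+$ and nonpositive on $V^-$. Let $\Phi(y,b)$ be the smallest \emph{range} $\max\pi-\min\pi$ of a potential whose induced flow has net outflow $b_v$ at each node $v$, and let $\Phi(y,b)=\infty$ if there is no such potential. With $\Phi(y)$ the supremum of $\Phi(y,b)$ over all nominations, our problem is
\begin{equation}\label{eq:problem}
\min\Bigl\{\sum_{a\,:\,y_a>0}(\gamma_a+c_ay_a)\ :\ \Phi(y)\le B,\ \ 0\le y\le\bar y\Bigr\}.
\end{equation}
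The problem of~\cite{KPSS26} is the case of one entry and one exit. A \emph{single-source instance} has one entry $s$ with $u_s=u(V^-)$. This is equivalent to supplying fixed demands from $s$ (\Cref{lem:comparison}). We also consider the \emph{fixed-load problem}, in which the constraint is $\Phi(y,b)\le B$ for one given vector $b$.

\subsection{Our Results}

Let $k$ be the number of terminals, and set
\[
W\coloneqq\frac{u(V)}{\min_{v\in V^+\cup V^-}u_v},\qquad \lambda\coloneqq\min\{k,\log_2W\},\qquad q\coloneqq1+\frac1r .
\]
Thus $\lambda=O(\log n)$ whenever the limits are polynomially bounded integers. \Cref{tab:results} lists the guarantees.

Everything rests on an approximate max-flow min-cut theorem (\Cref{sec:cut}). In a feasible network, the effective conductance between a set $S$ of entries and a set $T$ of exits is at least $\min\{u(S),u(T)\}/B^{1/r}$. We show that this convex and monotone condition is also sufficient for a range of $O(\lambda)B$, and that the factor $\lambda$ is tight. In particular, Braess's paradox can increase the worst range of a booking by a factor of at most $O(\lambda)$.

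Our main algorithmic result (\Cref{sec:unbounded}) is a randomized $O(\lambda^{1/r}\log^{2q}k)$-approximation for Problem~\eqref{eq:problem} without conductance bounds. It allows arbitrary graphs, bookings and costs, and its solutions respect the bound $B$ for every nomination. It extends to catalogs of discrete pipe types that may be laid in parallel.

With conductance bounds, a violation of $B$ cannot be avoided. In the absence of fixed costs, we keep the budget and the conductance bounds and exceed $B$ by a factor of $O(\lambda\log^{r+1}k)$, or $O(\lambda)$ for a single source or $r=1$ (\Cref{sec:bounded}). For a given network, we approximate $\Phi$ within $O(\log^{r+2}k)$, whatever the limits are.

\Cref{sec:complexity} shows that the factors $\lambda^{1/r}$ and $\lambda$ are necessary, already for a single source. They are tight up to a constant as functions of $k$, and up to a factor of $\log\log W$ as functions of $W$. For the fixed-load problem without fixed costs and conductance bounds, we obtain the threshold $n^{1/r}$ even with polynomially bounded data. So planning for all loads within a booking is far easier to approximate than planning for one load.

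Two questions remain open here. We give no cost guarantee when fixed costs and conductance bounds occur together, and we do not know whether the powers of $\log k$ are needed.

\begin{table}[t]
\centering\small
\caption{Guarantees on arbitrary graphs. ``Cost'' is the approximation ratio of a feasible solution. ``Range'' is the factor by which $B$ is exceeded when the budget is kept. The lower bounds in terms of $\lambda$ are attained on instances with $\lambda=k=\Theta(\log W/\log\log W)$.}
\label{tab:results}
\begin{tabular}{@{}lcclll@{}}
\toprule
load & $\bar y$ & $\gamma$ & & algorithm & $\mathsf{NP}$-hard\\
\midrule
booking & no & yes & cost & $O(\lambda^{1/r}\log^{2q}k)$ [Thm.~\ref{thm:unbounded}] & $\Omega(\lambda^{1/r})$ [Thm.~\ref{thm:hard-single}]\\
booking & no & no & cost & $O(\lambda^{1/r}\log^{q}k)$ [Thm.~\ref{thm:unbounded}] & $\Omega(\lambda^{1/r})$ [Thm.~\ref{thm:hard-single}]\\
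\quad one source or $r=1$ & no & no & cost & $O(\lambda^{1/r})$ [Cor.~\ref{cor:tight}] & $\Omega(\lambda^{1/r})$ [Thm.~\ref{thm:hard-single}]\\
booking & yes & no & range & $O(\lambda\log^{r+1}k)$ [Thm.~\ref{thm:bounded}] & $\Omega(\lambda)$ [Cor.~\ref{cor:hard-range}]\\
\quad one source or $r=1$ & yes & no & range & $O(\lambda)$ [Thm.~\ref{thm:bounded}] & $\Omega(\lambda)$ [Cor.~\ref{cor:hard-range}]\\
fixed load & no & no & cost & $n^{1/r}$ [Prop.~\ref{prop:fixed}] & $n^{1/r-\varepsilon}$ [Thm.~\ref{thm:hard-fixed}]\\
fixed load & yes & no & range & $n$ [Prop.~\ref{prop:fixed}] & $n^{1-\varepsilon}$ [Cor.~\ref{cor:hard-range}]\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

The closest work is that of Klimm et al.~\cite{KPSS26}. For two terminals, they give an FPTAS without conductance bounds, a convex formulation without fixed costs, an FPTAS for series-parallel graphs, and hardness results. Their first FPTAS is a subroutine of our main algorithm. Chan et al.~\cite{CLSWZ22} approximate a two-terminal electrical problem with unit costs and resistances.

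Pipeline design with many terminals goes back at least to Rothfarb et al.~\cite{Roth70}. It has been approached by heuristics, by convex substitutes based on energy~\cite{BNV12}, and by exact methods without polynomial running time bounds. Börner et al.~\cite{BKLPSS25} derive valid inequalities for a fixed load, and the necessity part of our cut theorem is close to their results. Thürauf, Grübel, and Schmidt~\cite{TGS24} solve robust design problems by generating worst-case loads. Whether a given network supports a booking can be decided in polynomial time for linear flows and for trees~\cite{LPS20}, and for a cycle~\cite{LPST21}. With node-wise potential bounds, this is $\mathsf{coNP}$-hard in general~\cite{Thu22}. We use one global bound, as in~\cite{BKLPSS25,KPSS26}. Groß et al.~\cite{GPSSS19} and Lehmann et al.~\cite{LGV14} prove hardness of switching problems. Wallisch et al.~\cite{WBHK26} show $n^{1-\varepsilon}$-hardness for spanning trees of minimum power loss with many sources.

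For classical flows, bookings are known as the hose model~\cite{COSS07,GKR03}. There, additional capacity never hurts. Our results on Braess's paradox are analogous to those of Roughgarden~\cite{Rou06} for selfish routing.

Several of our tools come from elsewhere. The proof of the cut theorem adapts the level-set truncation of Stampacchia~\cite{Sta65}. Comparing the mass of a set with its capacity is due to Maz'ya~\cite{Maz11}; for $r=1$, such ratios are known to approximate Laplacian eigenvalues~\cite{MWW19,Sch19}. The randomized merging in \Cref{subsec:fixed} is that of Meyerson, Munagala, and Plotkin~\cite{MMP08}. Our analysis of it uses radii in the style of Mettu and Plaxton~\cite{MP03} and ball growing~\cite{Awe85}. \Cref{lem:packing} is a standard use of multiplicative weights~\cite{AHK12}. The reductions start from a two-path problem of the kind used by Guruswami et al.~\cite{GKRSY03} and Shepherd and Vetta~\cite{SV17}.

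\section{Preliminaries}

Paths and components ignore the directions of arcs. Constants in $O(\cdot)$ may depend on $r$. By Hölder's inequality, all reals $z_i$ and $t_i>0$ satisfy
\begin{equation}\label{eq:radon}
\sum_i\abs{z_i}^q\,t_i^{-1/r}\ \ge\ \Bigl|\sum_iz_i\Bigr|^q\Bigl(\sum_it_i\Bigr)^{-1/r}.
\end{equation}

\subsection{Potential-Based Flow Networks}

The \emph{balance} of a potential is the vector of net outflows of its induced flow. A potential with balance $b$ exists if and only if $b$ sums to zero on each component of the support of $y$, and it is unique up to a constant on each component~\cite{BD56}. Induced flows run downhill, so they are acyclic and decompose into paths. Every flow $f$ with balance $b$ satisfies
\begin{equation}\label{eq:parts}
\sum_af_a\,\Delta x_a=\sum_vb_vx_v\qquad\text{for all }x\in\R^V .
\end{equation}
For $x\in\R^V$, let $\En_y(x)\coloneqq\sum_ay_a\abs{\Delta x_a}^q$. We say that $x$ \emph{separates} $S$ from $T$ if $x=1$ on $S$ and $x=0$ on $T$. The \emph{effective conductance} between disjoint nonempty sets $S$ and $T$ is
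\[
C^y_{S,T}\coloneqq\min\{\En_y(x): x\text{ separates }S\text{ from }T\}.
\]
It is symmetric in $S$ and $T$. Physically, it is the flow that a unit potential difference drives from $S$ to $T$. The following comparison principle is well known; see, e.g.,~\cite{VMC15}.

\begin{lemma}\label{lem:comparison}
Let $\pi,\pi'$ be potentials with balances $b,b'$ in a connected network with positive conductances, and let $X\ne\emptyset$. If $\pi\le\pi'$ on $X$ and $b\le b'$ outside $X$, then $\pi\le\pi'$ everywhere. In particular, in a single-source instance, the worst nomination is the one in which each exit $v$ withdraws $u_v$.
\end{lemma}
\begin{proof}
The set $Y=\{v:\pi_v>\pi'_v\}$ avoids $X$. If it is nonempty, some arc crosses its boundary. Every such arc carries strictly more flow out of $Y$ under $\pi$ than under $\pi'$, so $b(Y)>b'(Y)$, a contradiction. For the second claim, normalize $\pi_s=0$ and take $X=\{s\}$. The potential of any nomination then lies between that of the full nomination and $0$.
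\end{proof}

\subsection{Network Design}

By scaling $u$, we assume $B=1$. Note that $\Phi(\sigma y)=\sigma^{-r}\Phi(y)$ for $\sigma>0$. Let $U\coloneqq\min\{u(V^+),u(V^-)\}$. Replacing each $u_v$ by $\min\{u_v,U\}$ changes neither $U$ nor the set of nominations, and it does not increase $W$. So we assume $u_v\le U$. We also assume that each arc has $c_a>0$ or $\bar y_a<\infty$, since otherwise the optimum need not be attained.

For nonempty $S\subseteq V^+$ and $T\subseteq V^-$, let $D_{S,T}\coloneqq\min\{u(S),u(T)\}$, and define
\[
\Psi(y)\coloneqq\max_{S,T}\bigl(D_{S,T}/C^y_{S,T}\bigr)^r\in(0,\infty].
\]
Then $\Psi$ is nonincreasing in $y$ and $\Psi(\sigma y)=\sigma^{-r}\Psi(y)$. The \emph{cut condition} $\Psi(y)\le1$ says that
\begin{equation}\label{eq:cut}
\sum_ay_a\abs{\Delta x_a}^q\ge D_{S,T}\qquad\text{whenever $x$ separates $S\subseteq V^+$ from $T\subseteq V^-$.}
\end{equation}
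These inequalities are linear in $y$, so they define a closed convex set. If $\Psi(y)<\infty$, all terminals lie in one component of the support of $y$. The other components carry no flow, and we ignore them.

\begin{remark}
As in~\cite{KPSS26}, we describe the algorithms in exact real arithmetic. The irrational quantities are roots, exponentials, and potentials for a given balance, which solve a convex program. Our guarantees are stated up to constant factors, and polynomial precision suffices for these quantities.
\end{remark}

\section{An Approximate Cut Theorem}\label{sec:cut}

From now on, let $\kappa\coloneqq3\cdot2^r\lambda$.

\begin{theorem}\label{thm:cut}
For every booking and every $y\ge0$, we have $\Psi(y)\le\Phi(y)\le\kappa\,\Psi(y)$.
\end{theorem}

For the upper bound, we cut the potential of a nomination into slices and test the cut condition with each slice. For a potential $\pi$ with flow $f$ and balance $b$, its \emph{slice} between $\theta$ and $\theta+\delta$ is the vector $x$ with $x_v=\min\{1,\max\{0,(\pi_v-\theta)/\delta\}\}$. We have $f_a\Delta x_a\ge0$ and $\abs{\Delta x_a}\le\abs{\Delta\pi_a}/\delta$. Hence \eqref{eq:law} and \eqref{eq:parts} give
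\begin{equation}\label{eq:slice}
\En_y(x)=\sum_ay_a\abs{\Delta x_a}^{1/r}\abs{\Delta x_a}\le\delta^{-1/r}\sum_af_a\Delta x_a=\delta^{-1/r}\sum_vb_vx_v .
\end{equation}

\begin{lemma}\label{lem:levels}
Let $\pi$ be a potential whose balance $b$ is a nomination. Let $\psi>0$ and $\delta=2^r\psi$. Suppose that an entry $s$ and an exit $t$ satisfy $\pi_s-\pi_t\ge J\delta$ for an integer
\[
J>\min\Bigl\{k-2,\ 2\log_2\frac{u(V)}{\min\{u_s,u_t\}}\Bigr\}.
\]
Put $\theta_j=\pi_t+j\delta$, $S_j=\{v\in V^+:\pi_v\ge\theta_j\}$ and $T_j=\{v\in V^-:\pi_v\le\theta_j\}$. Then for some $0\le j<J$, the slice $x$ between $\theta_j$ and $\theta_{j+1}$, which separates $S_{j+1}$ from $T_j$, satisfies $\psi^{1/r}\En_y(x)<D_{S_{j+1},T_j}$. In particular, $\Psi(y)>\psi$.
\end{lemma}
\begin{proof}
For $0\le j\le J$, the sets $S_j$ decrease and contain $s$, and the sets $T_j$ increase and contain $t$. The $j$-th slice $x$ vanishes on the entries outside $S_j$, so $\sum_vb_vx_v\le u(S_j)$. It equals $1$ on the exits outside $T_{j+1}$, so $\sum_vb_vx_v=\sum_v(-b_v)(1-x_v)\le u(T_{j+1})$. If the claim fails, \eqref{eq:slice} therefore gives
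\[
\min\{u(S_{j+1}),u(T_j)\}\le\tfrac12\min\{u(S_j),u(T_{j+1})\}\qquad\text{for all }0\le j<J.
\]
So in each step, $u(S_{j+1})\le u(S_j)/2$ or $u(T_{j+1})\ge2u(T_j)$. Each step thus loses an entry other than $s$ or gains an exit other than $t$, which shows $J\le k-2$. Moreover,
\[
2^J\le\frac{u(S_0)}{u(S_J)}\cdot\frac{u(T_J)}{u(T_0)}\le\frac{u(V)^2}{u_su_t}.
\]
Together these two bounds contradict the choice of $J$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:cut}]
For the first inequality, assume $\Phi(y)<\infty$. Let $x$ separate $S\subseteq V^+$ from $T\subseteq V^-$, and put $D=D_{S,T}$. Choose a nomination $b$ that injects $D$ units in $S$, withdraws them in $T$, and is zero elsewhere. Let $\pi$ be a potential for $b$ of range at most $\Phi(y)$, with flow $f$. By \eqref{eq:parts}, $\En_y(\pi)=\sum_vb_v\pi_v\le D\,\Phi(y)$. Hölder's inequality yields
\[
D=\sum_af_a\Delta x_a\le\sum_ay_a\abs{\Delta\pi_a}^{1/r}\abs{\Delta x_a}\le\En_y(\pi)^{\frac1{r+1}}\,\En_y(x)^{\frac r{r+1}} .
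\]
Hence $D^r\le\Phi(y)\,\En_y(x)^r$, and so $\Psi(y)\le\Phi(y)$.

For the second inequality, assume $\Psi(y)<\infty$, and let $\pi$ be the potential of a nonzero nomination. The set of maximizers of $\pi$ has positive outflow, so it contains an entry $s$. Likewise, some exit $t$ minimizes $\pi$. Apply \Cref{lem:levels} with $\psi=\Psi(y)$ and
\begin{equation}\label{eq:J}
J=\lfloor\min\{k-2,\,2\log_2W\}\rfloor+1\le3\lambda,
\end{equation}
where we use $W\ge2$. Since $\Psi(y)>\psi$ is false, $\pi_s-\pi_t<J\,2^r\Psi(y)\le\kappa\Psi(y)$.
\end{proof}

The factor $\lambda$ is needed. On a path $v_0,\dots,v_K$, let $v_0$ be an entry with limit $2^K-1$, let each other $v_j$ be an exit with limit $2^{K-j}$, and give the $j$-th arc the conductance $y_j=2^{K-j+1}-1$. Under the full nomination the potential drops by $1$ on every arc, so $\Phi=K$. If $v_j$ is the first node of $T$, then $D_{\{v_0\},T}\le y_j$, and \eqref{eq:radon} gives $(C^y_{\{v_0\},T})^{-r}\le\sum_{i\le j}y_i^{-r}\le2y_j^{-r}$. So $\Psi\le2$, while $k$ and $\log_2W$ are at most $K+1$.

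Since $\Psi$ is monotone, the theorem also bounds Braess's paradox.

\begin{corollary}\label{cor:braess}
If $y\le y'$, then $\Phi(y')\le\kappa\,\Phi(y)$.
\end{corollary}

\section{Network Design without Conductance Bounds}\label{sec:unbounded}

Throughout this section, $\bar y\equiv\infty$, and hence $c>0$.

\begin{theorem}\label{thm:unbounded}
Consider Problem~\eqref{eq:problem} with $\bar y\equiv\infty$.
\begin{enumerate}[(a)]
\item If $\gamma\equiv0$, there is a deterministic polynomial-time $O(\lambda^{1/r}\log^qk)$-approximation.
\item For arbitrary costs, a randomized polynomial-time algorithm always returns a feasible solution, and its expected cost is $O(\lambda^{1/r}\log^{2q}k)$ times the optimum. For single-source instances, the factor is $O(\lambda^{1/r}\log^qk)$.
\end{enumerate}
\end{theorem}

It suffices to find a cheap $y$ with $\Psi(y)\le1$, because then $\kappa^{1/r}y$ is feasible by \Cref{thm:cut}. We may therefore add up conductances along paths without tracking how the paths interact physically. \Cref{subsec:skeleton} describes the solutions we build, and \Cref{subsec:lower} proves the lower bounds we compare them with. As in~\cite{KPSS26}, arc $a$ gets the \emph{length} $\ell_a\coloneqq c_a^{1/q}$.

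\subsection{Solutions from Trees}\label{subsec:skeleton}

A \emph{skeleton} is a rooted tree on the set of terminals with the following data for each edge $e$:
\begin{itemize}
\item a path $P_e$ in $G$ between the ends of $e$;
\item the \emph{weight} $w_e=\min\{U,u(V_e)\}$, where $V_e$ is the set of terminals below $e$;
\item a \emph{drop} $\theta_e>0$.
\end{itemize}
We require that the drops sum to at most $1/2$ along every path to the root. The paths $P_e$ may overlap.

\begin{lemma}\label{lem:skeleton}
From a skeleton, one can compute conductances $y$ supported on $\bigcup_eP_e$ with $\Psi(y)\le1$ and $\sum_ac_ay_a=\sum_ew_e\,\ell(P_e)^q\,\theta_e^{-1/r}$.
\end{lemma}
\begin{proof}
For $a\in P_e$, put $t_{e,a}=\theta_e\ell_a/\ell(P_e)$. Let $y_a=\sum_{e\,:\,a\in P_e}w_e\,t_{e,a}^{-1/r}$. The cost formula follows from $c_a\ell_a^{-1/r}=\ell_a$.

Let $x$ separate $S\subseteq V^+$ from $T\subseteq V^-$, and let $\Delta x_e$ be the difference of $x$ between the ends of $e$. Applying \eqref{eq:radon} along each $P_e$ gives $\En_y(x)\ge\sum_ew_e\abs{\Delta x_e}^q\theta_e^{-1/r}$. Take a nomination that sends $D_{S,T}$ units from $S$ to $T$, and route it in the tree. Edge $e$ carries at most $w_e$ units. Decompose this flow into $S$--$T$ paths. The drops on such a path sum to at most $1$, so \eqref{eq:radon} gives $\sum\abs{\Delta x_e}^q\theta_e^{-1/r}\ge1$ along it. Summing over the paths, weighted by their flow values, gives $\En_y(x)\ge D_{S,T}$.
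\end{proof}

\subsection{Lower Bounds on the Variable Cost}\label{subsec:lower}

Fix $y^*$ with $\Psi(y^*)\le1$ and a connected subgraph $H$ that contains the terminals and the support of $y^*$. Distances and closed balls refer to the lengths $\ell$ in $H$. Let $Z=\sum_ac_ay^*_a$, and for a node set $N$, let $Z(N)$ be the part of this sum over the arcs with an end in $N$. For pairwise disjoint sets, the values $Z(N)$ sum to at most $2Z$.

Let $X$ be a nonempty node set, $\rho>0$, and $N=\{v:\dist(v,X)<\rho\}$. The vector $x$ with $x_v=\max\{0,1-\dist(v,X)/\rho\}$ has $\En_{y^*}(x)\le\rho^{-q}Z(N)$. Applying \eqref{eq:cut} to $x$ and to $1-x$ gives
\begin{equation}\label{eq:local}
Z(N)\ge\rho^q\min\{u(X\cap V^{\pm}),\,u(V^{\mp}\setminus N)\}\qquad\text{for both choices of sign.}
\end{equation}
Define the \emph{radius} of a node $v$ of $H$ by
\[
R_v\coloneqq\min\{\rho\ge0:u(\Ball(v,\rho))\ge U/2\}.
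\]
Then $\abs{R_v-R_w}\le\dist(v,w)$. The first lemma below pays for collecting terminals into groups of total limit about $U$. The second pays for connecting such groups.

\begin{lemma}\label{lem:radii}
We have $\sum_vu_vR_v^q=O(\log^qk)\,Z$. If the instance is single-source and $\Phi(y^*)\le1$, then $\sum_vu_vR_v^q\le Z$.
\end{lemma}
\begin{proof}
Put $\nu_v=u_vR_v^q$ and $h=\lceil\log_2k\rceil+1$. Start with the terminals that have $\nu_v>0$, and repeat the following step while one remains. Take a remaining terminal $i$ with the largest $\nu_i$, let $\delta=R_i/(4h)$, and let $X_j$ be the set of remaining terminals in $\Ball(i,j\delta)$. Since $\nu(X_h)\le k\nu_i$, some $0\le j<h$ satisfies $\nu(X_{j+1})\le2\nu(X_j)$. Record $X=X_j$ and $N=\{v:\dist(v,X)<\delta/4\}$, and remove $X_{j+1}$. In the end, the recorded sets $X$ contain at least half of $\sum_v\nu_v$.

We have $N\subseteq\Ball(i,R_i/4)$. Hence $u(N)<U/2$, and $\frac34R_i\le R_v\le\frac54R_i$ for all $v\in N$. Outside $N$, both the entries and the exits have total limit more than $U/2>u(X)$. So \eqref{eq:local}, with the better sign, gives
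\[
Z(N)\ge\Bigl(\frac{R_i}{16h}\Bigr)^q\frac{u(X)}2\ge\frac{\nu(X)}{2(20h)^q}.
\]
The recorded sets $N$ are pairwise disjoint. Indeed, suppose that $N$ meets a later set $N'$ with data $i',\delta',X'$. Comparing radii at a common node gives $R_{i'}\le\frac53R_i$, and so $\dist(X,X')<(\delta+\delta')/4<\delta$. But all remaining terminals within distance $\delta$ of $X$ were removed before $X'$ was chosen. Summing over all steps gives $\sum_v\nu_v\le8(20h)^qZ$.

In a single-source instance, $u_s=U$, so $R_v\le\dist(s,v)$. Let $\pi$ and $f$ belong to the full nomination. On each arc that carries flow, $c_ay^*_a=\abs{f_a}\,\ell_a^q\,\abs{\Delta\pi_a}^{-1/r}$. Decompose $f$ into paths. The potential drops by at most $1$ along each, so \eqref{eq:radon} gives $Z\ge\sum_vu_v\dist(s,v)^q$.
\end{proof}

\begin{lemma}\label{lem:balls}
Let $I$ be a set of at least two nodes, and let $\rho_i\ge R_i$ for $i\in I$. If the sets $\Ball(i,3\rho_i)$ are pairwise disjoint, then $U\sum_{i\in I}\rho_i^q\le8Z$.
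\end{lemma}
\begin{proof}
It suffices to show $Z(\Ball(i,3\rho_i))\ge U\rho_i^q/4$ whenever $\rho_i>0$. By symmetry, assume that the entries in $\Ball(i,\rho_i)$ have total limit at least $U/4$. If the exits outside $\Ball(i,2\rho_i)$ have total limit at least $U/4$, apply \eqref{eq:local} with $X=\Ball(i,\rho_i)$ and $\rho=\rho_i$.

Otherwise, both types of terminals have total limit at least $U/4$ in $\Ball(i,2\rho_i)$. For any other $j\in I$, one type has total limit at least $U/4$ in $\Ball(j,\rho_j)$, which avoids $\Ball(i,3\rho_i)$. Now apply \eqref{eq:local} with $X=\Ball(i,2\rho_i)$ and $\rho=\rho_i$.
\end{proof}

\subsection[Proof of Part (a)]{Proof of \Cref{thm:unbounded}~(a)}

Every feasible solution satisfies the cut condition. So part~(a) follows from the next lemma, which we use again in \Cref{sec:bounded}.

\begin{lemma}\label{lem:oracle}
There is an $\alpha=O(\log^qk)$ such that, for every $c>0$, one can compute in polynomial time a vector $y$ with $\Psi(y)\le1$ and $c^\top y\le\alpha\min\{c^\top y^*:\Psi(y^*)\le1\}$.
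\end{lemma}
\begin{proof}
Let $y^*$ attain the minimum, and take $H=G$, so that the radii can be computed. We build a skeleton in which every $P_e$ is a shortest path.

Scan the terminals by nondecreasing radius. If an earlier \emph{hub} lies within distance $9R_v$ of $v$, attach $v$ to it as a leaf, with drop $1/4$. Otherwise, make $v$ a hub. By \Cref{lem:radii}, these edges contribute $O(\log^qk)Z$ to the cost in \Cref{lem:skeleton}. Distinct hubs satisfy $\dist(i,j)>9\max\{R_i,R_j\}$.

Let $I$ be the set of hubs and $\tau=\lceil\log_2k\rceil$. While $\abs I\ge2$, perform the following round. Join each $i\in I$ to a nearest other member of $I$, at distance $\delta_i$. Delete edges until an inclusion-minimal edge cover of $I$ remains. This is a forest of stars. Add its edges to the skeleton with drop $1/(4\tau)$, with one center of each star as the parent, and replace $I$ by the set of centers.

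\Cref{lem:balls} applies with $\rho_i=\delta_i/9$, so $U\sum_i\delta_i^q=O(Z)$. A round therefore contributes $O(\tau^{1/r}Z)$ to the cost. It at least halves $\abs I$, so there are at most $\tau$ rounds. A path to the root contains at most one leaf edge and at most one edge from each round, so its drops sum to at most $1/2$. The total cost is $O(\log^qk)Z$.
\end{proof}

\subsection[Proof of Part (b)]{Proof of \Cref{thm:unbounded}~(b)}\label{subsec:fixed}

Let $y^*$ be an optimal solution. We may assume that its support is connected, and we take this support as $H$. Let $F=\gamma(H)$, so that the optimum is $F+Z$. The algorithm knows neither $H$ nor the radii.

It maintains a set $I$ of \emph{active} terminals, which are the roots of the trees built so far. The weight $w_i$ of an active terminal is the minimum of $U$ and the total limit in its tree. Initially, all terminals are active and $w_i=u_i$. The \emph{price} of a path $P$ between $i,j\in I$ is
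\[
\gamma(P)+\min\{w_i,w_j\}\,\ell(P)^q .
\]
Klimm et al.~\cite[Theorem~5(b)]{KPSS26} give an FPTAS for minimizing $\gamma(P)+w\,\ell(P)^q$ over the paths between two nodes; this is their two-terminal problem with variable costs $wc$. While $\abs I\ge2$, we perform the following round.
\begin{enumerate}
\item For each pair in $I$, compute a path of at most twice the minimum price.
\item Choose $\lceil\abs I/4\rceil$ disjoint pairs of minimum total price. This is a matching problem.
\item For each chosen pair $\{i,j\}$, make $i$ the parent of $j$ with probability $w_i/(w_i+w_j)$, and otherwise make $j$ the parent of $i$. The new edge gets the computed path. The child becomes inactive, and the parent gets the weight $\min\{U,w_i+w_j\}$.
\end{enumerate}
There are at most $\tau=\lceil\log_{4/3}k\rceil$ rounds, and a path to the root has at most one edge from each. Giving all edges the drop $1/(2\tau)$ therefore yields a skeleton. We return $\kappa^{1/r}y$, where $y$ comes from \Cref{lem:skeleton}.

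\begin{lemma}\label{lem:matching}
In each round, there are $\lceil\abs I/4\rceil$ disjoint pairs in $I$ with paths of total price at most $F+O\bigl(Z+\sum_{i\in I}w_iR_i^q\bigr)$.
\end{lemma}
\begin{proof}
Define $\rho>0$ by $\rho^q=16Z/(U\abs I)$, and let $\rho_i=\max\{R_i,\rho\}$. Scan $I$ by nondecreasing $\rho_i$, and make $i$ a \emph{center} unless an earlier center lies within distance $6\rho_i$. The sets $\Ball(i,3\rho_i)$ around the centers are pairwise disjoint. By \Cref{lem:balls}, the number of centers is at most $\max\{1,8Z/(U\rho^q)\}=\abs I/2$.

Take a shortest-path forest of $H$ rooted at the centers. Each $i\in I$ is within distance $6\rho_i$ of its root. In a tree, any node set can be paired up by arc-disjoint paths, leaving at most one node over: a pairing of minimum total length has this property. Doing so in each tree gives at least $\abs I/4$ pairs whose paths have total fixed cost at most $F$. The path $P$ of a pair $\{i,j\}$ has length at most $12\max\{\rho_i,\rho_j\}$, so
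\[
\min\{w_i,w_j\}\,\ell(P)^q\le12^q\bigl(w_i\rho_i^q+w_j\rho_j^q\bigr).
\]
Finally, $w_i\le U$ gives $\sum_{i\in I}w_i\rho_i^q\le\sum_{i\in I}w_iR_i^q+16Z$.
\end{proof}

Set $w_i=0$ for inactive terminals. Step~3 does not increase any weight in expectation, and the radii do not depend on the random choices. So in every round, the expectation of $\sum_iw_iR_i^q$ is at most $\Lambda\coloneqq\sum_vu_vR_v^q$. By \Cref{lem:matching}, the expected total price of a round is $O(F+Z+\Lambda)$.

The edge created for a pair $\{i,j\}$ has the weight of the child. Its expected weight is thus $2w_iw_j/(w_i+w_j)\le2\min\{w_i,w_j\}$. By \Cref{lem:skeleton}, the expected cost of the returned solution is
\[
O\bigl(\kappa^{1/r}\,\tau^{1/r}\cdot\tau\,(F+Z+\Lambda)\bigr)=O\bigl(\lambda^{1/r}\log^qk\bigr)\,(F+Z+\Lambda).
\]
The two bounds on $\Lambda$ in \Cref{lem:radii} complete the proof of \Cref{thm:unbounded}. \qed

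\begin{corollary}
The guarantees of \Cref{thm:unbounded}~(b) also hold if each arc offers a list of pipe types, each with a positive conductance and price, and any number of pipes may be laid in parallel.
\end{corollary}
\begin{proof}
Model a type with conductance $\mu$ and price $p$ by an arc with $\gamma_a=p$ and $c_a=p/\mu$. This at most doubles the optimum. Given the output $y$, lay $\lceil y_a/\mu\rceil$ pipes of this type, which does not increase the cost. The output satisfies $\Psi\le1/\kappa$, and rounding up preserves this. So the result is feasible by \Cref{thm:cut}.
\end{proof}

\section{Network Design with Conductance Bounds}\label{sec:bounded}

We now allow conductance bounds and assume $\gamma\equiv0$. This includes the reinforcement of an existing network, whose lines are arcs with $c_a=0$ and finite $\bar y_a$.

\begin{theorem}\label{thm:bounded}
Let $\gamma\equiv0$, and let $\beta>0$ be a budget. In polynomial time, one can either conclude that Problem~\eqref{eq:problem} has no feasible solution of cost at most $\beta$, or find $0\le y\le\bar y$ with $c^\top y\le\beta$ and
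\begin{enumerate}[(a)]
\item $\Phi(y)=O(\lambda\log^{r+1}k)\,B$ in general;
\item $\Phi(y)=O(\lambda)\,B$ if the instance is single-source or $r=1$.
\end{enumerate}
\end{theorem}

\subsection[Proof of Part (a)]{Proof of \Cref{thm:bounded}~(a)}

Since the cut condition is convex, we can average solutions of \Cref{lem:oracle} for different cost vectors.

\begin{lemma}\label{lem:packing}
Let $z_1,\dots,z_N\in\R^A_{\ge0}$ have a strictly positive sum, let $\norm y=\max_iz_i^\top y$, and let $\sigma^*=\min\{\norm y:\Psi(y)\le1\}$. In polynomial time, one can compute $y$ with $\Psi(y)\le1$ and $\norm y\le12\alpha\sigma^*$.
\end{lemma}
\begin{proof}
\Cref{lem:oracle} with costs $\sum_iz_i$ determines $\sigma^*$ up to a factor of $\alpha N$. By trying powers of two and keeping the best result, we may assume that we know a $\sigma\in[\sigma^*,2\sigma^*]$. Put $L=2\alpha\sigma N$, and start with $s_1=\dots=s_N=0$. In each iteration, let
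\[
p_i=\frac{e^{s_i}}{2\sum_je^{s_j}}+\frac1{2N},
\]
apply \Cref{lem:oracle} with costs $\sum_ip_iz_i$ to obtain $y$, and add $z_i^\top y/L$ to each $s_i$.

We have $\sum_ip_iz_i^\top y\le\alpha\sigma$, so each increment lies in $[0,1]$. Since $e^x\le1+2x$ on this interval, $\sum_ie^{s_i}$ grows by a factor of at most $1+4\alpha\sigma/L=1+2/N$. After $\tau=N\lceil\ln2N\rceil$ iterations, $s_i\le\ln N+2\tau/N\le3\tau/N$. The average of the $\tau$ vectors satisfies the cut condition, and its norm is at most $3L/N=6\alpha\sigma$.
\end{proof}

Apply the lemma with
\begin{equation}\label{eq:norm}
\norm y=\max\bigl\{c^\top y/\beta,\ \max_ay_a/\bar y_a\bigr\}.
\end{equation}
If a feasible solution of cost at most $\beta$ exists, then $\sigma^*\le1$ by \Cref{thm:cut}. So if $\norm y>12\alpha$, we report that there is none. Otherwise, $y/(12\alpha)$ respects the budget and the conductance bounds, and its range is at most $\kappa(12\alpha)^r=O(\lambda\log^{r+1}k)$. \qed

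\subsection[Proof of Part (b)]{Proof of \Cref{thm:bounded}~(b)}

In both cases, a worst nomination for a given $y>0$ can be computed. For a single source, this is \Cref{lem:comparison}. For $r=1$, the potential depends linearly on $b$, so it suffices to solve one linear program for each pair of nodes~\cite{LPS20}.

With the norm~\eqref{eq:norm}, run the ellipsoid method on the convex set $Q=\{y\ge0:\norm y\le2,\ \Psi(y)\le1\}$. A query point with a nonpositive coordinate or with $\norm y>2$ is cut off directly. For any other query point, compute a worst nomination. If its range is at most $\kappa$, stop and return $y/2$, which has norm at most $1$ and range at most $2^r\kappa$. Otherwise, apply \Cref{lem:levels} with $\psi=1$ and with $J$ from~\eqref{eq:J} to an entry of maximum and an exit of minimum potential. One of the $J$ slices gives an inequality~\eqref{eq:cut} that $y$ violates.

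Let $\hat y_a=\min\{\bar y_a,\beta/c_a\}<\infty$. Then $Q$ lies in the box $\prod_a[0,2\hat y_a]$. If $y^*$ is feasible and costs at most $\beta$, then $Q$ contains $y^*+\prod_a[0,\hat y_a/m]$, which fills a $(2m)^{-m}$ fraction of that box. So if the method has not stopped after polynomially many steps, there is no such $y^*$. \qed

\begin{corollary}\label{cor:tight}
If $\gamma\equiv0$ and $\bar y\equiv\infty$, and the instance is single-source or $r=1$, then Problem~\eqref{eq:problem} has a polynomial-time $O(\lambda^{1/r})$-approximation.
\end{corollary}
\begin{proof}
Start with the lower bound on the optimum that \Cref{thm:unbounded}~(a) provides, and double $\beta$ until \Cref{thm:bounded}~(b) returns some $y$. Then $\beta$ is at most twice the optimum, and $2\kappa^{1/r}y$ is feasible.
\end{proof}

\subsection{Validating a Booking}

For a given network, the dependence on $W$ can be removed.

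\begin{theorem}\label{thm:validation}
Given a booking and conductances $\mu>0$, one can approximate $\Phi(\mu)$ within a factor of $O(\log^{r+2}k)$ in deterministic polynomial time.
\end{theorem}
\begin{proof}
Write $\Phi=\Phi(\mu)$ and $\Psi=\Psi(\mu)$. For $\norm y=\max_ay_a/\mu_a$, we have $\sigma^*=\Psi^{1/r}$. So \Cref{lem:packing} approximates $\Psi$ within $O(\log^{r+1}k)$.

Call a terminal \emph{large} if $u_v\ge U/k^2$, and \emph{small} otherwise. The small terminals have total limit at most $U/k$. Fix an entry $s$ and an exit $t$ with limits at least $U/k$, and let $X$ consist of $t$ and the large entries. Let $\pi^+$ be the potential that is zero on $X$, has balance $u_v$ at each small entry, and has balance zero at all other nodes outside $X$. It is found by one flow computation with $X$ contracted. Put $\Phi^+=\max\pi^+$. Define $\Phi^-$ in the same way with the roles of entries and exits exchanged. The theorem follows from
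\[
\max\{\Psi,\Phi^+,\Phi^-\}\le\Phi\le\Phi^++\Phi^-+O(\log k)\,\Psi .
\]

For the left inequality, let the small entries inject their limits, and let $t$ withdraw the total. This is a nomination. Its potential, normalized to have minimum zero, is at least $\pi^+$ by \Cref{lem:comparison}. So $\Phi\ge\Phi^+$, and symmetrically $\Phi\ge\Phi^-$.

For the right inequality, let $\pi$ be the potential of any nomination, and let $\theta$ be its maximum over the large entries. Suppose that $\delta=\pi_t-\theta>0$, and let $x$ be the slice between $\theta$ and $\theta+\delta$. It separates $t$ from $s$ and vanishes on all large entries. By \eqref{eq:slice},
\[
\Psi^{-1/r}\,U/k\le C^\mu_{\{s\},\{t\}}\le\En_\mu(x)\le\delta^{-1/r}\,U/k,
\]
so $\delta\le\Psi$. In any case, $\pi\le\theta+\Psi$ on $X$, and \Cref{lem:comparison} gives $\pi\le\theta+\Psi+\pi^+$ everywhere. Symmetrically, $\min\pi\ge\theta'-\Psi-\Phi^-$, where $\theta'$ is the minimum of $\pi$ over the large exits. Finally, $u(V)\le kU$, so \Cref{lem:levels} with $\psi=\Psi$ shows $\theta-\theta'\le2^r(6\log_2k+1)\Psi$.
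\end{proof}

\section{Complexity Results}\label{sec:complexity}

The lower bounds come from the fact that two routes through a common node must agree on its potential. If routes can be kept apart, each may use the whole range. If the end of each route must touch the beginning of the next, they have to share it.

A \emph{gadget} is a connected graph with $g$ arcs, each \emph{thick} or \emph{thin}, and four distinct nodes $v,w,v',w'$, where all arcs at $v'$ are thin. It is \emph{solvable} if it contains a $v$--$w$ path of thick arcs and a $v'$--$w'$ path that have no node in common. We include a proof of the following known type of statement~\cite{GKRSY03,SV17}.

\begin{lemma}\label{lem:gadget}
It is $\mathsf{NP}$-hard to decide whether a gadget is solvable.
\end{lemma}
\begin{proof}
Take a 3-SAT formula with $h$ clauses and $h'$ variables. Create nodes $v=z_0,\dots,z_h=w$ and $v'=z'_0,\dots,z'_{h'}=w'$. For each literal in clause $i$, add an occurrence node with thick arcs to $z_{i-1}$ and $z_i$. For variable $j$, add two thin paths from $z'_{j-1}$ to $z'_j$, one through its positive and one through its negative occurrence nodes.

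A thick $v$--$w$ path contains every $z_i$ and selects one literal from each clause. A disjoint $v'$--$w'$ path can then use only thin arcs. For each variable, it passes through all occurrences of one literal, which we declare false. So disjoint paths exist if and only if the formula is satisfiable.
\end{proof}

\begin{theorem}\label{thm:hard-single}
Consider single-source instances of Problem~\eqref{eq:problem} with $\gamma\equiv0$ and $\bar y\equiv\infty$, and let $\varepsilon>0$.
\begin{enumerate}[(a)]
\item For every $k\ge3$, it is $\mathsf{NP}$-hard to achieve a ratio below $(k-1)^{1/r}/12$ with $k$ terminals.
\item It is $\mathsf{NP}$-hard to achieve the ratio $n^{1/r-\varepsilon}$, or the ratio $\eta\,(\log W/\log\log W)^{1/r}$ for some constant $\eta>0$.
\item Even if all exits have limit $1$, no polynomial-time algorithm achieves the ratio $(\log n)^{1/r-\varepsilon}$, unless $\mathsf{NP}$ has quasi-polynomial-time algorithms.
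\end{enumerate}
\end{theorem}
\begin{proof}
Given a gadget and an integer $K\ge2$, let $M=g^2K^2$ and $d_j=M^{K+1-j}$. Take $K$ copies of the gadget, with nodes $v_j,w_j,v'_j,w'_j$, and identify all $v'_j$ with the entry $s$. Make $w_j$ an exit with limit $d_j$. Add a \emph{long} arc $e_j=(w'_{j-1},v_j)$ for $j=1,\dots,K$, where $w'_0=s$. We assign variable costs $c$ and reference conductances $\mu$ as follows.
\begin{center}
\begin{tabular}{@{}lccc@{}}
\toprule
 & $e_j$ & thick arc of copy $j$ & thin arc of copy $j$\\
\midrule
$\mu_a$ & $d_j$ & $g\,d_j$ & $g\,d_{j+1}$\\
$c_a$ & $1/d_j$ & $1/(g^2d_j)$ & $1/(g^2d_{j+1})$\\
\bottomrule
\end{tabular}
\end{center}
Then $c^\top\mu=2K$.

Suppose that the gadget is solvable. Serve $w_j$ along the $v'$--$w'$ path of copy $j-1$ (if $j>1$), the arc $e_j$, and the thick path of copy $j$. Install $\mu$ on these arcs and nothing elsewhere. The $K$ routes meet only in $s$. On each route, the potential drops by $1$ on the long arc and by at most $1/g$ on every other arc. So the range is at most $3$, and after scaling, the optimum is at most $6K$.

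Now suppose that the gadget is not solvable. We claim that the optimum is at least $K^q/2$. Assume that a feasible $y$ costs less. Let $\pi$ and $f$ belong to the full nomination, and decompose $f$ into paths from $s$ to the exits. Since the range is at most $1$, we have $\abs{f_a}\le y_a$. Hence the thin arcs of copy $j$, together with $e_{j+1}$ if $j<K$, carry a total flow of less than $g^2d_{j+1}K^2/2=d_j/2$. So at least $d_j/2$ units reach $w_j$ without using these arcs. They must arrive through $e_j$ and then follow thick arcs of copy $j$. This has two consequences:
\begin{itemize}
\item the drop $t_j=\pi(w'_{j-1})-\pi(v_j)$ is positive, and $c_{e_j}y_{e_j}\ge t_j^{-1/r}/2$;
\item copy $j$ has a thick $v_j$--$w_j$ path on which all potentials are at most $\pi(v_j)$.
\end{itemize}
Let $j<K$. Some flow path passes through $w'_j$ and then through $e_{j+1}$. Its last segment in copy $j$ before $e_{j+1}$ starts at $s$ or at $v_j$, and all potentials on this segment are at least $\pi(w'_j)$. If $\pi(w'_j)>\pi(v_j)$, the segment starts at $s$ and avoids the thick path, so the gadget is solvable. Therefore $\pi(w'_j)\le\pi(v_j)$. Summing gives $\sum_jt_j\le\pi(s)-\pi(v_K)\le1$. By \eqref{eq:radon}, the long arcs alone cost at least $K^q/2$, a contradiction.

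The gap between the two cases is $K^{1/r}/12$. Taking $K=k-1$ proves~(a). For~(b), take $K=g^h$ for a large constant $h$. Then $n=O(K^{1+1/h})$ and $\log W=\Theta(K\log K)$, and all numbers have polynomially many bits.

For~(c), replace the demand at $w_j$ by $d_j$ pendant exits of limit $1$, attached by arcs with $\mu_a=1$ and $c_a=1/d_j$. The optimum remains $O(K)$ in the solvable case, and the other case is unchanged. With $K=\lceil\log g\rceil^h$, the instance has quasi-polynomial size, and $\log n=O(K^{1+1/h})$.
\end{proof}

This construction needs geometrically decreasing demands. With many sources, two alternating sizes suffice, and the gap becomes polynomial for small numbers.

\begin{theorem}\label{thm:hard-fixed}
For every $\varepsilon>0$, it is $\mathsf{NP}$-hard to approximate the fixed-load problem within $n^{1/r-\varepsilon}$, even if $\gamma\equiv0$, $\bar y\equiv\infty$, and the balances are polynomially bounded integers.
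\end{theorem}
\begin{proof}
Let $M=g^2K^2$. Put $d_j=M$ for odd $j$ and $d_j=1$ for even $j$. Arrange long arcs $e_1,\dots,e_K$ in a row, with a copy of the gadget between $e_j$ and $e_{j+1}$ for each $j<K$.
\begin{itemize}
\item For odd $j$, arc $e_j$ ends at $v_j$ and $e_{j+1}$ starts at $w'_j$. Node $w_j$ withdraws $M$, and $v'_j$ injects~$1$.
\item For even $j$, arc $e_j$ ends at $v'_j$ and $e_{j+1}$ starts at $w_j$. Node $w'_j$ withdraws $1$, and $v_j$ injects~$M$.
\end{itemize}
The tail of $e_1$ is a new node that injects $d_1$, and the head of $e_K$ is a new node that withdraws $d_K$. The pair $(\mu_a,c_a)$ is $(d_j,1/d_j)$ on $e_j$, $(gM,1/(g^2M))$ on thick arcs, and $(g,1/g^2)$ on thin arcs. Then $c^\top\mu\le2K$.

If the gadget is solvable, the load can be routed along $K$ node-disjoint paths, one through each long arc. Installing $\mu$ on them gives a range of at most $3$, so the optimum is at most $6K$.

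Otherwise, assume that a feasible $y$ costs less than $K^q/2$. Each $e_j$ is a bridge and carries exactly $d_j$. Within every copy, the flow thus has supplies $M$ at $v_j$ and $1$ at $v'_j$, and demands $M$ at $w_j$ and $1$ at $w'_j$. Decompose it into paths. At least $M-1$ units go from $v_j$ to $w_j$, while the thin arcs carry less than $M/2$ in total. So there is a thick $v_j$--$w_j$ path whose potentials lie in $[\pi(w_j),\pi(v_j)]$.

If $\pi(w'_j)>\pi(v_j)$, a flow path ending at $w'_j$ starts at $v'_j$ and avoids the thick path. If $\pi(v'_j)<\pi(w_j)$, a flow path starting at $v'_j$ ends at $w'_j$ and avoids the thick path. Both are impossible, since the gadget is not solvable. For either parity of $j$, the potential at the tail of $e_{j+1}$ is therefore at most the potential at the head of $e_j$. So the drops $t_j$ on the long arcs sum to at most $1$, and these arcs cost $\sum_jt_j^{-1/r}\ge K^q$, a contradiction. Taking $K=g^h$ for a large constant $h$ completes the proof.
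\end{proof}

The same instances show that $B$ must be exceeded when there are conductance bounds.

\begin{corollary}\label{cor:hard-range}
Given finite bounds $\bar y$, it is $\mathsf{NP}$-hard to approximate $\inf_{y\le\bar y}\Phi(y)$ within a factor of $\eta\lambda$ for some constant $\eta>0$, even for a single source. For a fixed load, the factor is $n^{1-\varepsilon}$. Both statements also hold if each $y_a$ must be $0$ or $\bar y_a$.
\end{corollary}
\begin{proof}
Put $\bar y=\mu$ in the two constructions. If the gadget is solvable, some subgraph has range at most $3$. If not, and $y\le\mu$ has range $\theta$, then $\theta^{1/r}y$ has range $1$. So $2K\theta^{1/r}\ge K^q/2$, which gives $\theta\ge K/4^r$. In the first construction $\lambda\le k=K+1$, and in the second $n=O(K^{1+1/h})$.
\end{proof}

By \Cref{cor:braess}, switching on all arcs achieves the factor $O(\lambda)$ for bookings, so no polynomial-time algorithm does better by more than a constant unless $\mathsf{P}=\mathsf{NP}$. The bounds for a fixed load are matched by a minimum-cost flow.

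\begin{proposition}\label{prop:fixed}
For a feasible instance of the fixed-load problem with $\gamma\equiv0$, one can compute in polynomial time a vector $y\le\bar y$ of at most the optimal cost with $\Phi(y,b)\le nB$. For $\bar y\equiv\infty$, scaling gives an $n^{1/r}$-approximation.
\end{proposition}
\begin{proof}
Let $B=1$. Every feasible solution satisfies $\abs{f_a}\le y_a\le\bar y_a$. So the minimum of $\sum_ac_a\abs{f_a}$ over all flows with balance $b$ and $\abs f\le\bar y$ is at most the optimum. Take an acyclic minimizer $f$. Assign the distinct potentials $0,\dots,n-1$ so that they decrease along $f$, and let $y_a=\abs{f_a}/\abs{\Delta\pi_a}^{1/r}\le\abs{f_a}$. Then $\pi$ induces $f$.
\end{proof}

\end{document}
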